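\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A short proof of an estimate for $\delta^*$]{A short proof of Shlyakhtenko's estimate for non-microstates free entropy dimension, with applications to $q$-semicircular families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Shlyakhtenko's lower bound for the non-microstates free entropy dimension $\delta^*(X_1,\ldots,X_n)$. In the Fock model of a semicircular perturbation of $X_1,\ldots,X_n$, every polynomial vector can be written without annihilation operators. Such a vector is a Taylor expansion, and the estimate is read off from its first two terms. We recover the bound $\delta^*\geq 1$ for generators of a diffuse algebra, and the bound $\delta^*>1$ for $N\geq2$ $q$-semicircular variables with $q^2N<1$. We also give a direct proof of Ozawa's condition for finite $q$-semicircular families, valid for all $|q|<1$.
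\end{abstract}

\maketitle

\section{Introduction.}

In \cite{Shl}, Shlyakhtenko proved a general lower bound for the non-microstates free entropy dimension of a self-adjoint tuple $X=(X_1,\ldots,X_n)$:
\begin{equation}\label{eq:main}
\delta^*(X)\geq\dim\overline{H(X)}.
\end{equation}
Here $H(X)$ is the space of derivations into the Hilbert--Schmidt operators which admit a partial conjugate variable, and $\dim$ is the Murray--von Neumann dimension. He derived \eqref{eq:main} from an estimate on the free Fisher information of $X+\sqrt\eps S$, where $S$ is a free semicircular family, free from $X$. He applied it to generators of diffuse algebras and to the $q$-semicircular families of Bo\.zejko and Speicher \cite{BS91}.

The proof in \cite{Shl} passes through three kinds of partial conjugate variables. Those of $S$ relative to $X$ are found by a moment computation. Those of $X$ relative to $S$ are found by an induction over alternating centered words. Those of $X+\sqrt\eps S$ are obtained from the first two kinds by conditional expectations. A formula for the adjoint of a derivation then shows that $\overline{H(X)}$ is a module. The later treatment by Charlesworth and Nelson \cite{CN}, who call $\dim\overline{H(X)}$ the free Stein dimension and allow an algebra of coefficients, follows the same route.

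In this paper we replace these computations by one observation. Write $S_i=\lambda_i+\lambda_i^*$, with $\lambda_i$ a creation operator, and drop $\lambda_i^*$. The resulting vectors are Taylor expansions,
\[
p(X+\sqrt\eps\lambda)\Omega=p(X)\oplus\sqrt\eps\,\partial p(X)\oplus\cdots .
\]
The space they form is invariant under each $\lambda_i^*$, so it contains every vector $p(X+\sqrt\eps S)\Omega$ (Lemma \ref{lem:taylor}). On such vectors, the identity behind the Fisher information estimate is just the definition of a partial conjugate variable of $X$. The module property needs only the Leibniz rule. This gives the estimates of \cite{Shl} for $\Phi^*$, $\chi^*$ and $\delta^*$ at full strength (Theorem \ref{thm:main}).

Passing from $\lambda+\lambda^*$ to $\lambda$ is a form of Wick ordering. Lemma \ref{lem:taylor} is closely related to Voiculescu's theorem that conditional expectation intertwines the difference quotients of $X+S$ and of $X$ \cite{Voi00}, and to Anshelevich's free Appell polynomials \cite{Ans}. We use neither. The decomposition $I=\eta+(I-\eta)$ in the proof of Theorem \ref{thm:main}, and the commutators used in the applications, come from \cite{Shl}.

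Shlyakhtenko also showed that a finite $q$-semicircular family with $|q|<\sqrt2-1$ generates an algebra satisfying Ozawa's condition \cite{Oza}. The difficulty there is the nuclearity of the $C^*$-algebra of the creation operators, which he took from its identification with the Cuntz--Toeplitz algebra \cite{DN,JSW}. Kuzmin \cite{Kuz} extended this identification to all $|q|<1$, proving nuclearity through an approximately inner flip. In the last section, which is independent of the entropy estimates, we prove nuclearity for all $|q|<1$ by writing down completely positive approximations.

\section{The estimate on free entropy dimension.}

\subsection{Partial conjugate variables.}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, generated by self-adjoint elements $X_1,\ldots,X_n$. We do not assume that they are algebraically free. Let $L=L^2(M,\tau)$, with trace vector $\Omega=1$. Inner products are linear in the second variable.

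Put $\cE=(L\otimes L)^n$, and let $I^j\in\cE$ have $1\otimes1$ in the $j$-th place and zeros elsewhere. Pairs $a,b\in M$ act on $\cE$ entrywise in two ways: by the \emph{outer} action $a(u\otimes v)b=au\otimes vb$, and by the \emph{inner} action $u\otimes v\mapsto ua\otimes bv$. The antiunitary involution $(u\otimes v)^\dagger=u^*\otimes v^*$ exchanges the two actions and fixes each $I^j$.

A \emph{submodule} is a closed subspace $K\subset\cE$ invariant under the inner action. If $e_K$ is the projection onto $K$, the Murray--von Neumann dimension of $K$ is
\begin{equation}\label{eq:dim}
\dim K=\sum_j\|e_KI^j\|^2=n-\sum_j\dist(I^j,K)^2 .
\end{equation}

For a monomial $p$ in noncommuting indeterminates $t_1,\ldots,t_n$ and for $\eta\in\cE$, put
\[
\partial p(X)=\Big(\sum_{p=at_ib}a(X)\otimes b(X)\Big)_{i=1}^n,
\qquad
\partial^\eta p=\sum_i\sum_{p=at_ib}a(X)\,\eta_i\,b(X),
\]
and extend linearly to all polynomials. Since $\tau$ is a trace, we have $\langle1\otimes1,\partial^\eta p\rangle=\langle\eta^\dagger,\partial p(X)\rangle$.

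\begin{defn}[\cite{Shl}]
A vector $\xi\in L$ is the \emph{partial conjugate variable} $J_\eta(X)$ if
\begin{equation}\label{eq:conj}
\langle\xi,p(X)\rangle=\langle\eta^\dagger,\partial p(X)\rangle
\qquad\text{for all polynomials }p .
\end{equation}
The space of all $\eta\in\cE$ for which $J_\eta(X)$ exists is denoted by $H(X)$.
\end{defn}

Let $X_i^\eps=X_i+\sqrt\eps S_i$, where $S_1,\ldots,S_n$ is a standard free semicircular family, free from $M$. Following \cite{Voi98,Shl}, set
\begin{align*}
\Phi^*(X)&=\sum_j\|J_{I^j}(X)\|^2
\qquad(+\infty\text{ if some }I^j\notin H(X)),\\
\chi^*(X)&=\frac n2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi^*(X^t)\Big)dt,\\
\delta^*(X)&=n+\limsup_{\eps\to0}\frac{\chi^*(X^\eps)}{|\log\eps^{1/2}|}.
\end{align*}

\subsection{Taylor expansions in Fock space.}

We use the usual Fock model for $S$. Let
\[
\cF=L\oplus(L\otimes\C^n\otimes L)\oplus(L\otimes\C^n\otimes L\otimes\C^n\otimes L)\oplus\cdots,
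\]
with $M$ acting on the leftmost factor. We identify the second summand with $\cE$, so that $I^j=1\otimes e_j\otimes1$. Define $\lambda_iv=1\otimes e_i\otimes v$ for $v\in\cF$. Then
\begin{equation}\label{eq:fock}
\lambda_i^*a\lambda_j=\delta_{ij}\tau(a),\qquad\lambda_i^*a\Omega=0\qquad(a\in M).
\end{equation}
In the vector state of $\Omega$, the operators $S_i=\lambda_i+\lambda_i^*$ form a free semicircular family, free from $M$; this is the free product construction of \cite{VDN}. So $L^2(W^*(X^\eps))$ is the closure of the space of vectors $p(X^\eps)\Omega$. Let $E_\eps$ be the projection of $\cF$ onto it.

We recall Voiculescu's formula \cite{Voi98}
\begin{equation}\label{eq:voi}
J_{I^j}(X^\eps)=\eps^{-1/2}E_\eps I^j .
\end{equation}
To check it, let $\rho_jv=v\otimes e_j\otimes1$, and let $P_\Omega$ be the projection onto $\C\Omega$. Then $\rho_j\Omega=I^j$, $\rho_j^*\Omega=0$ and $[\rho_j^*,X_i^\eps]=\sqrt\eps\,\delta_{ij}P_\Omega$. Hence for every monomial $p$,
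\[
\langle I^j,p(X^\eps)\Omega\rangle=\langle\Omega,[\rho_j^*,p(X^\eps)]\Omega\rangle
=\sqrt\eps\sum_{p=at_jb}\tau(a(X^\eps))\,\tau(b(X^\eps)),
\]
which is \eqref{eq:voi}.

\begin{lem}\label{lem:taylor}
Let $Z_i=X_i+\sqrt\eps\lambda_i$, and let $V$ be the space of all vectors $p(Z)\Omega$, with $p$ a polynomial. Then the first two components of $p(Z)\Omega$ are $p(X)$ and $\sqrt\eps\,\partial p(X)$. Moreover, $L^2(W^*(X^\eps))\subset\overline V$.
\end{lem}

\begin{proof}
Expanding a monomial according to its leftmost creation operator gives
\[
p(Z)\Omega=p(X)\Omega+\sqrt\eps\sum_i\sum_{p=at_ib}a(X)\,\lambda_i\,b(Z)\Omega .
\]
So the first component is $p(X)$. The same holds for each $b$, so the second component is $\sqrt\eps\,\partial p(X)$. Now apply $\lambda_i^*$ and use \eqref{eq:fock}:
\[
\lambda_i^*\,p(Z)\Omega=\sqrt\eps\sum_{p=at_ib}\tau(a(X))\,b(Z)\Omega\in V .
\]
Thus $V$ contains $\Omega$ and is invariant under each $X_i^\eps=Z_i+\sqrt\eps\lambda_i^*$.
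\end{proof}

\subsection{Bounds for $\Phi^*$, $\chi^*$ and $\delta^*$.}

The following theorem contains Theorem 2.7 and Corollaries 2.8 and 2.11 of \cite{Shl}. The bound stated there for $\Phi^*$ has an additional term $2(\alpha\beta/\eps)^{1/2}$.

\begin{thm}\label{thm:main}
Let $\eta^1,\ldots,\eta^n\in H(X)$, and put
\[
\xi_j=J_{\eta^j}(X),\qquad\alpha=\sum_j\|\xi_j\|^2,\qquad\beta=\sum_j\|I^j-\eta^j\|^2 .
\]
\begin{enumerate}
\item[(a)] For every $\eps>0$ we have $\Phi^*(X^\eps)\leq\alpha+\beta/\eps$.
\item[(b)] For $0<\eps\leq1$ we have $\chi^*(X^\eps)\geq\frac n2\log(2\pi e)-\frac\alpha2+\beta\log\eps^{1/2}$. Consequently $\delta^*(X)\geq n-\beta$.
\item[(c)] The space $\overline{H(X)}$ is a submodule, and $\delta^*(X)\geq\dim\overline{H(X)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\zeta_j=\xi_j\oplus\eps^{-1/2}(I^j-\eta^j)^\dagger\in L\oplus\cE\subset\cF$. By Lemma \ref{lem:taylor} and \eqref{eq:conj},
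\begin{align*}
\langle\zeta_j,p(Z)\Omega\rangle
&=\langle\xi_j,p(X)\rangle+\langle I^j-(\eta^j)^\dagger,\partial p(X)\rangle\\
&=\langle I^j,\partial p(X)\rangle=\langle\eps^{-1/2}I^j,p(Z)\Omega\rangle .
\end{align*}
So $\zeta_j-\eps^{-1/2}I^j$ is orthogonal to $V$, and hence to $L^2(W^*(X^\eps))$. By \eqref{eq:voi} we get $J_{I^j}(X^\eps)=E_\eps\zeta_j$. Therefore $\Phi^*(X^\eps)\leq\sum_j\|\zeta_j\|^2=\alpha+\beta/\eps$.

(b) The tuple $(X^\eps)^t$ has the same law as $X^{\eps+t}$. Use (a) when $\eps+t\leq1$. When $\eps+t>1$, use the bound $\Phi^*(X^s)\leq n/s$, which is (a) with all $\eta^j=0$. For $T\geq1$ this gives
\[
\int_0^T\Big(\frac n{1+t}-\Phi^*(X^{\eps+t})\Big)dt
\geq n\log\frac{T+1}{T+\eps}-\alpha+\beta\log\eps .
\]
Letting $T\to\infty$ gives the bound on $\chi^*$. Dividing by $|\log\eps^{1/2}|$ gives the bound on $\delta^*$.

(c) By \eqref{eq:conj}, the orthogonal complement of $\{p(X)\oplus\partial p(X)\}$ in $L\oplus\cE$ consists of the vectors $(-J_\eta(X))\oplus\eta^\dagger$ with $\eta\in H(X)$. So $v\in\cE$ is orthogonal to $H(X)^\dagger$ if and only if there are polynomials $p_k$ with $p_k(X)\to0$ in $L$ and $\partial p_k(X)\to v$ in $\cE$.

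In that case, for any polynomials $a$ and $b$, we have $(ap_kb)(X)\to0$. By the Leibniz rule, $\partial(ap_kb)(X)\to a(X)\,v\,b(X)$: the other two terms tend to $0$ because the entries of $\partial a(X)$ and $\partial b(X)$ lie in the algebraic tensor product of $M$ with itself. Thus $(H(X)^\dagger)^\perp$ is invariant under the outer action of a weakly dense $*$-subalgebra of $M$, and so under that of $M$. Taking complements and applying $\dagger$, we see that $\overline{H(X)}$ is a submodule.

Finally, by \eqref{eq:dim}, the supremum of $n-\beta$ over all $\eta^1,\ldots,\eta^n\in H(X)$ is $\dim\overline{H(X)}$. So the inequality follows from (b).
\end{proof}

We turn to the consequences drawn in \cite{Shl}. Identify $L\otimes L$ with the space $HS$ of Hilbert--Schmidt operators on $L$ by the unitary $u\otimes v\mapsto uP_\Omega v$, for $u,v\in M$. The outer action becomes composition with elements of $M$, and the inner action becomes composition with elements of $M'$.

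\begin{cor}\label{cor:H0}
Let $H_0(X)\subset HS^n$ consist of those tuples which have the form $([D,X_1],\ldots,[D,X_n])$ for some $D\in B(L)$. Then, for all $\eta^1,\ldots,\eta^n\in H_0(X)$,
\[
\delta^*(X)\geq\dim\overline{H_0(X)}\geq n-\sum_j\|I^j-\eta^j\|^2 .
\]
\end{cor}

\begin{proof}
The space $H_0(X)$ is invariant under composition with $M'$ on either side, so its closure is a submodule. If $\eta_i=[D,X_i]$ for all $i$, then $\partial^\eta p=[D,p(X)]$, and
\[
|\langle1\otimes1,\partial^\eta p\rangle|=|\langle\Omega,[D,p(X)]\Omega\rangle|\leq2\|D\|\,\|p(X)\|_2 .
\]
By the Riesz theorem, $H_0(X)\subset H(X)$. Now apply Theorem \ref{thm:main}(c) and \eqref{eq:dim}.
\end{proof}

\begin{cor}
If $M$ is diffuse, then $\delta^*(X)\geq1$.
\end{cor}

\begin{proof}
The map $D\mapsto([D,X_i])_i$ is a bounded module map from $HS$ into $H_0(X)$. If $D\neq0$ were in its kernel, an eigenspace of $D^*D$ would carry a nonzero finite-dimensional normal representation of $M$, which is impossible. So the map is injective. By polar decomposition, the closure of its range has dimension $\dim HS=1$.
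\end{proof}

\section{The case of $q$-semicircular variables.}

Fix $-1<q<1$ and an integer $N\geq2$. Let $F=\bigoplus_{k\geq0}F_k$ be the $q$-Fock space over $\C^N$ \cite{BS91}. Thus $F_0=\C\Omega$, and $F_k$ has as a linear basis the words of length $k$ in the letters $e_1,\ldots,e_N$. Let $P_k$ be the orthogonal projection onto $F_k$. The creation operators $\ell_iw=e_iw$ and $r_iw=we_i$ are bounded, and the inner product is such that
\begin{equation}\label{eq:ann}
\ell_i^*(e_{j_1}\cdots e_{j_k})=\sum_{s=1}^kq^{s-1}\delta_{ij_s}\,e_{j_1}\cdots\widehat{e_{j_s}}\cdots e_{j_k}.
\end{equation}
Let $X_i=\ell_i+\ell_i^*$ and $M=W^*(X_1,\ldots,X_N)$.

We use the following standard facts \cite{BS94,BKS}. The vector $\Omega$ is a cyclic and separating trace vector for $M$, so that $F=L^2(M)$. The operators $r_i+r_i^*$ generate $M'$. The law of $X_1$ has a density, so $X_1$ has no eigenvectors.

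As observed in \cite{Shl},
\begin{equation}\label{eq:comm}
[\ell_i,r_j]=0,\qquad[\ell_i^*,r_j]=\delta_{ij}\Xi,\qquad\text{where }\Xi=\sum_{k\geq0}q^kP_k .
\end{equation}
Indeed, the only term of \eqref{eq:ann} which survives in $[\ell_i^*,r_j]$ is the one that deletes the letter added by $r_j$.

\begin{cor}
If $q^2N<1$, then
\[
\delta^*(X_1,\ldots,X_N)\geq1+(N-1)(1-q^2N)>1 .
\]
\end{cor}

\begin{proof}
Put $t=q^2N$. Then $\|\Xi\|_{HS}^2=\sum_kt^k=(1-t)^{-1}$ and $\langle P_0,\Xi\rangle=1$. By \eqref{eq:comm}, the tuple $\eta^j$ with $\Xi$ in the $j$-th place and zeros elsewhere belongs to $H_0(X)$.

Let $K=\overline{H_0(X)}$, and let $K_1$ be the kernel of the first coordinate map $K\to HS$. The operator $D\mapsto[D,X_1]$ on $HS$ is self-adjoint, and it is injective because $X_1$ has no eigenvectors. So its range is dense, and the first coordinate map has dense range as well. Hence $\dim K=1+\dim K_1$. For $j\geq2$ we have $\eta^j\in K_1$, so
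\[
\|e_{K_1}I^j\|^2\geq\frac{|\langle I^j,\eta^j\rangle|^2}{\|\eta^j\|^2}=1-t .
\]
Now use \eqref{eq:dim} and Corollary \ref{cor:H0}.
\end{proof}

This bound equals $N-(N-1)t$, so it implies the bound $N-Nt/(1-t)$ of \cite[Corollary 3.2]{Shl}. It is not the best known. Miyagawa and Speicher \cite{MS} constructed conjugate variables for all $|q|<1$, so that in fact $\delta^*=N$.

\section{Ozawa's condition by concatenation of words.}

We keep the notation of the previous section. Let $\mathcal K$ be the ideal of compact operators on $L^2(M)$, and let $\pi$ be the quotient map by $\mathcal K$.

\begin{condition}[Ozawa \cite{Oza}]
There are weakly dense unital $C^*$-subalgebras $A\subset M$ and $B\subset M'$ such that $A$ is locally reflexive and the map $a\otimes b\mapsto\pi(ab)$ is continuous on $A\otimes_{\min}B$.
\end{condition}

Write $F_{\geq k}=\bigoplus_{j\geq k}F_j$. We need one estimate from the literature \cite[Lemma 4.1]{DN}: there is a constant $\gamma>0$ such that
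\begin{equation}\label{eq:gap}
\sum_i\ell_i\ell_i^*\geq\gamma\qquad\text{on }F_{\geq1}.
\end{equation}
For $|q|<1/2$, which includes the range treated in \cite{Shl}, this is immediate. On $F_k$ the left side equals $1+q\sigma_2+\cdots+q^{k-1}\sigma_k$, where $\sigma_s$ moves the $s$-th letter to the front. The $\sigma_s$ are isometries for the undeformed norm, so every eigenvalue is at least $1-|q|/(1-|q|)$.

Let $m_k:F_k\otimes F\to F_{\geq k}$ be concatenation, $u\otimes v\mapsto uv$. It is a bijection in each degree. In the next lemma the bound on $m_k$ is due to Bo\.zejko \cite{Boz}, and the bound on $m_k^{-1}$ appears in the work of Kumar, Lu and Wang \cite[\S5.1]{KLW}. We include a proof of both.

\begin{lem}\label{lem:concat}
There is a constant $c\geq1$ such that $\|m_k\|\leq c$ and $\|m_k^{-1}\|\leq c$ for all $k\geq0$.
\end{lem}

\begin{proof}
By $k$ applications of \eqref{eq:ann}, the operator $m_km_k^*$ acts on a word as a weighted sum over all choices of positions $i_1<\cdots<i_k$. Each term moves the chosen letters to the front, keeping their order, and has weight $q^{\sum_s(i_s-s)}$. Different choices give different partitions $(i_s-s)_s$. Computing with the undeformed norm as above, we see that all eigenvalues of $m_km_k^*$ are at most $\prod_{s\geq1}(1-|q|^s)^{-1}$. This bounds $\|m_k\|$.

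Let $\Delta_k=m_k^{-1}$, which cuts a word after its $k$-th letter, and let $T_k=\Delta_k^*\Delta_k$ on $F_{\geq k}$. Let $b_i$ be the sum \eqref{eq:ann} with the term $s=1$ omitted. On $F_{\geq1}$, the operator $\ell_i^*-b_i$ is the $i$-th component of $m_1^{-1}$, which is bounded by \eqref{eq:gap}. So $b=(\sum_i\|b_i\|^2)^{1/2}$ is finite.

Splitting \eqref{eq:ann} after the term $s=k+1$ gives, on $F_{\geq k+1}$,
\[
\Delta_k\ell_i^*=(\ell_i^*\otimes1)\Delta_{k+1}+q^k(1\otimes b_i)\Delta_k .
\]
Multiply on the left by $\Delta_k^*$, and use the adjoint of the identity $(\ell_i\otimes1)\Delta_k=\Delta_{k+1}\ell_i$. We obtain
\[
\ell_i^*T_{k+1}=T_k\ell_i^*-q^k\Delta_k^*(1\otimes b_i)\Delta_k .
\]
Apply this to a unit eigenvector $x\in F_j$ of $T_{k+1}$ with eigenvalue $\mu$, where $j\geq k+1$. Put $\nu=(\sum_i\|\ell_i^*x\|^2)^{1/2}$, so that $\nu\geq\gamma^{1/2}$. Then $\mu\nu\leq(\nu+b|q|^k)\|T_k\|$. Since $T_{k+1}$ is positive and preserves each finite-dimensional space $F_j$, it follows that
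\[
\|T_{k+1}\|\leq(1+b\gamma^{-1/2}|q|^k)\,\|T_k\| .
\]
As $T_0=1$ and $\sum_k|q|^k<\infty$, the norms $\|T_k\|=\|m_k^{-1}\|^2$ are bounded.
\end{proof}

We now average the maps $m_k$, as in the usual proof of nuclearity for Toeplitz--Pimsner algebras \cite[\S4.6]{BO}.

\begin{prop}[\cite{Kuz}]\label{prop:nuclear}
The algebra $C=C^*(1,\ell_1,\ldots,\ell_N)$ is nuclear.
\end{prop}

\begin{proof}
For $u\in F_k$, let $\ell(u)\in C$ be the operator $v\mapsto uv$. By \eqref{eq:gap} and functional calculus, $P_0\in C$. Hence $C$ contains the operators $\ell(u)P_0\ell(v)^*=|u\rangle\langle v|$, and so all of $\mathcal K$.

Extend $m_k$ by zero to $F\otimes F$. Then $m_km_l^*=0$ for $k\neq l$. By \eqref{eq:ann}, for $k\geq1$,
\begin{equation}\label{eq:inter}
\ell_im_k=m_{k+1}(\ell_i\otimes1),\qquad
\ell_i^*m_k=m_{k-1}(\ell_i^*\otimes1)+q^km_k(1\otimes\ell_i^*).
\end{equation}
For $n\geq1$ put
\[
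W_n=n^{-1/2}(m_1+\cdots+m_n),\qquad f_n=\sum_{j\leq n}(1-j/n)^{1/2}P_j .
\]
Then $\|W_n\|\leq c$ and $\|f_n\|\leq1$. Summing \eqref{eq:inter} over $k$ leaves only two boundary terms and a geometric series. So $\|xW_n-W_n(x\otimes1)\|=O(n^{-1/2})$ for $x=\ell_i$ and $x=\ell_i^*$. For these $x$ we also have $\|[x,f_n]\|\leq n^{-1/2}\|x\|$. Hence both norms tend to $0$ for every $x\in C$.

Consider the completely positive maps
\[
\varphi_n(x)=W_n(x\otimes1)W_n^*+f_nxf_n .
\]
They factor through the compression of $x$ to the finite-dimensional space $F_0\oplus\cdots\oplus F_n$. They map every operator on this space into $C$, because $m_k(|u\rangle\langle v|\otimes1)m_l^*=\ell(u)\ell(v)^*$ for $u\in F_k$ and $v\in F_l$.

Let $h_n=\varphi_n(1)=\frac1n\sum_{k=1}^nm_km_k^*+f_n^2$. This operator preserves each $F_j$, and by Lemma \ref{lem:concat} its restriction to $F_j$ satisfies
\[
c^2+1\geq h_n\geq c^{-2}\min(j/n,1)+\max(1-j/n,0)\geq c^{-2}.
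\]
By the estimates above, $\varphi_n(x)-xh_n\to0$ for all $x\in C$. Taking adjoints gives $\varphi_n(x)-h_nx\to0$. So $[h_n,x]\to0$, and by functional calculus $[h_n^{-1/2},x]\to0$. The unital completely positive maps $h_n^{-1/2}\varphi_n(\cdot)h_n^{-1/2}$ therefore factor through matrix algebras and converge pointwise in norm to the identity of $C$.
\end{proof}

The remaining step is the argument of \cite[Theorem 4.2]{Shl}.

\begin{thm}
For all $|q|<1$ and $2\leq N<\infty$, the algebra $M=W^*(X_1,\ldots,X_N)$ satisfies Ozawa's condition. Consequently:
\begin{enumerate}
\item[(a)] the relative commutant of every diffuse subalgebra of $M$ is hyperfinite;
\item[(b)] $M$ is not a tensor product of two $\mathrm{II}_1$ factors, and its center is not diffuse;
\item[(c)] if $M$ is a factor, it does not have property $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ and $B$ be the unital $C^*$-algebras generated by the $X_i$ and by the $r_i+r_i^*$, respectively. The algebra $A$ is contained in the nuclear algebra $C$, so it is locally reflexive \cite[Chapter 9]{BO}. Since $\Xi$ is compact, \eqref{eq:comm} shows that $\pi(C)$ commutes with $\pi(B)$. So $x\otimes y\mapsto\pi(xy)$ is continuous on $C\otimes_{\max}B=C\otimes_{\min}B$, and this algebra contains $A\otimes_{\min}B$.

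Ozawa \cite{Oza} proved that for a finite von Neumann algebra his condition implies (a), and that a non-hyperfinite $\mathrm{II}_1$ factor satisfying (a) does not have property $\Gamma$. Nou \cite{Nou} proved that $M$ is not hyperfinite. This gives (a) and (c). It also gives (b), since a diffuse center or a tensor decomposition would make $M$ hyperfinite by (a).
\end{proof}

The hypothesis in (c) always holds, by a theorem of Ricard \cite{Ric}. A different approach to the continuity of $a\otimes b\mapsto\pi(ab)$, through deformations, is given by Isono \cite{Iso}; it also covers $q$-Araki--Woods factors.

\end{document}
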